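\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}

\newtheorem{prop}{Proposition}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{kprop}{Key Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Traces, tori and generation in $\SL_2(\mathbb{F}_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cayley graphs, diameter, growth, centralizers}

\begin{document}
\begin{abstract}
We give a short proof of Helfgott's theorem that all connected Cayley graphs
of $\SL_2(\mathbb{Z}/p\mathbb{Z})$ have diameter $O((\log p)^c)$, with
absolute constants. The proof uses only linear algebra and counting, and works
over every finite field. Its main step deduces from one large centralizer
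that all the relevant centralizers are large, by counting the roots of a
quadratic equation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $A$ generate a finite group $G$. The \emph{Cayley graph} $\Gamma(G,A)$
joins each $g\in G$ to $ag$ for all $a\in A$. Its \emph{diameter} is the least
$r$ such that the words of length at most $r$ in $A\cup A^{-1}$ exhaust $G$.
Babai conjectured \cite{BS} that, for $G$ non-abelian and simple, the diameter
is bounded by a fixed polynomial in $\log |G|$.

Helfgott \cite{He} proved such a bound for $\SL_2(\mathbb{Z}/p\mathbb{Z})$
by showing that generating sets grow under multiplication. His argument rests
on the sum-product and Balog--Szemer\'edi--Gowers theorems. Dinai \cite{Di}
and Varj\'u \cite{Va} extended the result to all finite fields.
Breuillard, Green and Tao \cite{BGT} and Pyber and Szab\'o \cite{PS} then found
a different proof, valid for all simple groups of Lie type of bounded rank.

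The simplest proofs we know of for $\SL_2$ are specializations of this second
proof; see Kowalski \cite{Ko}, Helfgott \cite{He2} and, above all, Rudnev and
Shkredov \cite{RS}. They have three parts.
\begin{enumerate}
\item[(i)] One proves dimensional estimates in the style of Larsen and Pink
\cite{LP}, chiefly that a generating set $A$ that does not grow has at most
about $|A|^{2/3}$ elements in a typical conjugacy class. Most of the work lies
here: one has to escape from subvarieties and control the degenerate fibres of
product maps.
\item[(ii)] One conjugates tori to conclude that $A$ either grows or is very
large. This is known as pivoting.
\item[(iii)] One treats very large sets by means of the degrees of the complex
representations of $G$, following \cite{Go} and \cite{NP}.
\end{enumerate}
We shall keep (ii), replace (i) by a few lines of counting, and dispense
with (iii).

\subsection{Results}
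The case $q=p$ of the following is the main theorem of \cite{He}.

\begin{main}
Let $q$ be a prime power, and let $A$ generate $G=\SL_2(\F_q)$. Then
\[\diam(\Gamma(G,A)) = O((\log q)^{c}),\]
where $c=25$ and the implied constant is absolute.
\end{main}

We obtain it by iterating a single inequality. Write $A_r$ for the set of
products of at most $r$ elements of $A\cup A^{-1}$.

\begin{kprop}
Let $A$ generate $G=\SL_2(\F_q)$, with $A=A^{-1}$ and $I\in A$. Then
\begin{equation}\label{eq:key}
\frac{|A_8|}{|A|} \geq \frac14 \min\left(|A|,\frac{|G|}{|A|}\right)^{1/6}.
\end{equation}
\end{kprop}

Both statements are proved in full in \S\S\ref{sec:prel}--\ref{sec:whole}.
In \S\ref{sec:further}, which is not needed for the main theorem, we recover
both parts of the key proposition of \cite{He} in their original form.

\subsection{Techniques}
Suppose that $A$ does not grow. We play two inequalities against each other.
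The first is the orbit-stabilizer principle: if few short words have the same
trace as $g$, then many short words commute with $g$. The second goes the other
way: if many short words lie in some torus $T$, then few short words have
trace $t$, for \emph{every} $t\neq 0$. The reason is that a coset of $T$
contains at most two matrices of trace $t$ (Lemma \ref{lem:two}), so that the
translates of a set of such matrices by elements of $T$ hardly overlap.

Thus one rare trace gives one large centralizer, which makes every non-zero
trace rare, which makes all the corresponding centralizers large. To find the
first rare trace, we need only know that there are many traces. This is so
because traces can serve as coordinates on the space of matrices.

Very large sets need no separate theory, since (\ref{eq:key}) keeps giving
growth until $A$ fills a constant proportion of $G$.

\subsection{Further remarks}
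Several ingredients are borrowed. The passage from many traces to one large
centralizer is due to Helfgott \cite[Prop.~4.1]{He}. So is Lemma
\ref{lem:traces}, up to the values of the constants \cite[Prop.~4.10]{He}; we
prove it differently, using the coordinates in Burnside's classical proof that
an irreducible linear group with finitely many traces is finite. The
conjugation and counting of tori in \S\ref{subs:pivot} come from \cite{BGT} and
\cite{PS}, and have an ancestor in \cite{GK}. Trace $0$ is also set aside in
\cite{Ko} and \cite{RS}. What we have not found in earlier proofs is the use of
Lemma \ref{lem:two} to pass from one centralizer to all of them, which is what
allows us to bypass (i).

The gain is in simplicity, not in the exponent: for $q$ prime, \cite{RS} gives
$c$ close to $5.13$. We make no claim about groups of higher rank.

\section{Background and preliminaries}\label{sec:prel}
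\subsection{General notation}
Throughout, $G=\SL_2(\F_q)$, so that $|G|=q(q^2-1)$. We write $C(g)$ for the
centralizer of $g$ in $G$, and $\Tr(X)$ for the set of traces of the elements of
a set $X$. By convention, $A_0=\{I\}$. Each $A_r$ contains $I$ and is closed
under inversion, and $(A_r)_s=A_{rs}$.

\subsection{Zeros of polynomials}
We recall the Schwartz--Zippel lemma \cite{Sch}, with its usual proof.

\begin{lem}\label{lem:sz}
Let $P\in \F_q[x_1,\dots,x_n]$ be non-zero and of total degree at most $d$.
Let $S\subset \F_q$ be non-empty. Then $P$ has at most $d|S|^{n-1}$ zeros in
$S^n$.
\end{lem}
\begin{proof}
The case $n=1$ is clear. For $n>1$, regard $P$ as a polynomial in $x_n$, of
degree $e$, say. By induction, its leading coefficient vanishes at no more than
$(d-e)|S|^{n-2}$ points of $S^{n-1}$. Each of these points extends to at most
$|S|$ zeros of $P$, and each other point extends to at most $e$.
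\end{proof}

\subsection{Tori}
Call $g\in G$ \emph{generic} if $\Tr(g)\notin\{0,2,-2\}$. By a \emph{torus} we
mean the centralizer $C(g)$ of a generic element. A conjugate of a torus is a
torus.

A generic $g$ has distinct eigenvalues, and so becomes diagonal in a suitable
basis of $\overline{\F}_q^{\,2}$. A matrix commutes with a non-scalar diagonal
$2\times2$ matrix exactly when it is diagonal. Hence $C(g)$ consists of the
elements of $G$ that take the form
\begin{equation}\label{eq:diag}
\begin{pmatrix} s&0\\0&s^{-1}\end{pmatrix},\qquad s\in\overline{\F}_q^{\,*},
\end{equation}
in that basis.

\begin{lem}\label{lem:tori}
Let $T$ be a torus.
\begin{enumerate}
\item[(a)] At most four elements of $T$ fail to be generic.
\item[(b)] If $h\in T$ and $h\neq\pm I$, then $C(h)=T$. In particular, distinct
tori have only $\pm I$ in common.
\item[(c)] $T$ has at least $q^2/8$ conjugates in $G$.
\end{enumerate}
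\end{lem}
\begin{proof}
If $s+s^{-1}\in\{0,2,-2\}$, then $s^4=1$; this gives (a). The matrix
(\ref{eq:diag}) is non-scalar unless $s=\pm1$; this gives (b).

Since $s+s^{-1}=t$ has at most two solutions, a torus has at most two elements
of any given trace $t$. Thus $|T|\leq 2q$. If $T=C(g)$, it follows that $g$ has
$|G|/|T|\geq (q^2-1)/2$ conjugates. Each lies in a conjugate of $T$, and no
conjugate of $T$ contains more than two of them. So $T$ has at least
$(q^2-1)/4\geq q^2/8$ conjugates.
\end{proof}

\section{Traces and centralizers}\label{sec:growth}
In this section, $A$ generates $G$, $A=A^{-1}$ and $I\in A$. We set
\[K=\frac{|A_8|}{|A|},\qquad m=\frac{|A|^{1/3}}{4K^2}.\]
We first show that there are many traces, then that centralizers are large,
and finally that $A$ grows.

\subsection{Traces as coordinates}
\begin{lem}\label{lem:traces}
We have $|A|\leq 2\,|\Tr(A_4)|^3$.
\end{lem}
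\begin{proof}
Let $W_j$ be the linear span of $A_j$ in the space $M_2(\F_q)$ of $2\times 2$
matrices. If $W_{j+1}=W_j$, then $W_j$ is stable under multiplication by $A$,
and so contains $G$. It is then all of $M_2(\F_q)$, which is spanned by $I$,
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
Thus $\dim W_j$ starts at $1$ and increases strictly until it reaches $4$.
In particular, $A_3$ contains a basis $g_1,\dots,g_4$ of $M_2(\F_q)$.

The bilinear form $\Tr(xy)$ is non-degenerate, so the four functions
$x\mapsto \Tr(g_ix)$ are linear coordinates on $M_2(\F_q)$. In these
coordinates, $\det(x)-1$ is a non-zero polynomial of degree $2$. Every $x\in A$
is a zero of this polynomial, and has all its coordinates in $S=\Tr(A_4)$.
Apply Lemma \ref{lem:sz}.
\end{proof}

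\subsection{From one centralizer to all}
\begin{lem}\label{lem:two}
Let $T$ be a torus, let $z\in G$ and let $t\neq0$. Then at most two elements of
$zT$ have trace $t$.
\end{lem}
\begin{proof}
Work in a basis in which $T$ is diagonal, and let $\alpha,\beta$ be the diagonal
entries of $z$. The product of $z$ and (\ref{eq:diag}) has trace $t$ exactly
when $\alpha s^2-ts+\beta=0$. As $t\ne 0$, this equation has at most two
solutions $s$.
\end{proof}

\begin{prop}\label{prop:all}
Assume $|A|>4^6$. Then $A_4$ contains a generic element, and every generic
$g\in A_4$ satisfies $|A_2\cap C(g)|\geq m$.
\end{prop}
\begin{proof}
Let $X_t=\{x\in A_6:\Tr(x)=t\}$. We claim that
\begin{align}
|X_{\Tr(g)}|\cdot|A_2\cap C(g)|&\geq |A|
 &&\text{for every $g\in A_4$,}\label{eq:lower}\\
|X_t|\cdot|A_2\cap T|&\leq 2K|A|
 &&\text{for every $t\neq0$ and every torus $T$.}\label{eq:upper}
\end{align}
For (\ref{eq:lower}), consider the map $a\mapsto aga^{-1}$ from $A$ to
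$X_{\Tr(g)}$. If $a$ and $b$ have the same image, then
$a^{-1}b\in A_2\cap C(g)$; so each fibre has at most $|A_2\cap C(g)|$ elements.
For (\ref{eq:upper}), consider the map $(x,v)\mapsto xv$ from
$X_t\times(A_2\cap T)$ to $A_8$. If $xv=z$, then $x$ lies in $zT$ and determines
$v$; so each fibre has at most two elements, by Lemma \ref{lem:two}.

By Lemma \ref{lem:traces}, the generic elements of $A_4$ have at least
\[(|A|/2)^{1/3}-3\geq \tfrac12|A|^{1/3}\]
distinct traces. The sets $X_t$ are disjoint, and their union has
$|A_6|\leq K|A|$ elements. Hence some generic $h\in A_4$ satisfies
$|X_{\Tr(h)}|\leq 2K|A|^{2/3}$. By (\ref{eq:lower}),
\[|A_2\cap C(h)|\geq \frac{|A|^{1/3}}{2K}.\]
By (\ref{eq:upper}) with $T=C(h)$, it follows that $|X_t|\leq 4K^2|A|^{2/3}$ for
every $t\neq0$. By (\ref{eq:lower}) again, $|A_2\cap C(g)|\geq m$ for every
generic $g\in A_4$.
\end{proof}

\subsection{Growth from conjugation}\label{subs:pivot}
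\begin{proof}[Proof of the key proposition]
If $|A|\leq 4^6$, then (\ref{eq:key}) holds because $K\geq1$. If $m\leq4$, then
$K\geq\frac14|A|^{1/6}$, and (\ref{eq:key}) holds again. Assume, therefore, that
$|A|>4^6$ and $m>4$.

Call a torus $T$ \emph{rich} if $|A_2\cap T|\geq m$. By Proposition
\ref{prop:all}, rich tori exist. Let $T$ be rich and let $a\in A$. Since $m>4$,
Lemma \ref{lem:tori}(a) gives a generic $g\in A_2\cap T$, and $T=C(g)$ by Lemma
\ref{lem:tori}(b). Now $aga^{-1}$ is a generic element of $A_4$, so its
centralizer $aTa^{-1}$ is rich, by Proposition \ref{prop:all}. As $A$ generates
$G$, it follows that every conjugate of a rich torus is rich.

By Lemma \ref{lem:tori}(b) and (c), there are thus at least $q^2/8$ rich tori,
and they are disjoint outside $\{\pm I\}$. Hence
\[K|A|\geq|A_2|\geq\frac{q^2}{8}(m-2)\geq\frac{q^2m}{16}
\geq\frac{|G|^{2/3}|A|^{1/3}}{64K^2}.\]
This gives $K\geq\frac14(|G|/|A|)^{2/9}\geq\frac14(|G|/|A|)^{1/6}$.
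\end{proof}

\section{Reaching the whole group}\label{sec:whole}
It remains to iterate. We follow the size of a ball until it passes
$|G|^{1/2}$, and its density from then on.

\begin{proof}[Proof of the main theorem]
Let $L=4^6$. We may assume $A_{2L}\neq G$. The sets $A_0,A_1,\dots,A_{2L}$ then
increase strictly, so $|A_{2L}|>2L$. Put
\[B_j=A_{2L\cdot 8^j},\qquad x_j=\frac{|B_j|}{L},\qquad
y_j=\frac{|G|}{L|B_j|}.\]
The key proposition, applied to $B_j$, says that
\[x_{j+1}\geq x_j^{7/6}\quad\text{if $|B_j|\leq|G|^{1/2}$},\qquad\quad
y_{j+1}\leq y_j^{5/6}\quad\text{if $|B_j|>|G|^{1/2}$}.\]

Let $\ell=\log_2|G|$, and let $u$ and $v$ be the least integers with
$(7/6)^u\geq\ell$ and $(6/5)^v\geq\ell$. If we had $|B_u|\leq|G|^{1/2}$, the
first inequality would apply for all $j<u$; since $x_0>2$, it would give
$x_u>2^\ell=|G|$, which is absurd. So the second inequality applies for all
$j\geq u$. Since $y_u\leq2^\ell$, it gives $y_{u+v}\leq2$. In other words,
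\[|A_r|\geq\frac{|G|}{2L}\qquad\text{for } r=2L\cdot8^{u+v}.\]

We claim that the diameter is less than $6Lr$. If not, then for each
$i=0,1,\dots,2L$ there is a $g_i\in G$ of word length exactly $3ri$. The
elements of $g_iA_r$ have word length within $r$ of $3ri$. Thus the $2L+1$ sets
$g_iA_r$ are disjoint, and together they have more than $|G|$ elements, a
contradiction.

Finally, $8<(7/6)^{13.5}$ and $8<(6/5)^{11.5}$, so
$8^{u+v}\leq 64\,\ell^{25}$. Therefore
\[\diam(\Gamma(G,A))<12L^2\cdot 64\,\ell^{25}<2^{34}(3\log_2 q)^{25}.\qedhere\]
\end{proof}

\section{Further consequences}\label{sec:further}
For $q$ prime, Corollaries \ref{cor:triple} and \ref{cor:bounded} below are the
two parts of the key proposition of \cite{He}. The set $A$ need not be
symmetric or contain $I$.

\subsection{Triple products}
The reduction from long products to triple products is a standard argument of
Ruzsa's type (cf.\ \cite[Lemma 2.2]{He}); we include the details.

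\begin{cor}\label{cor:triple}
Let $\delta>0$. If $A$ generates $G$ and $|A|<q^{3-\delta}$, then
\[|AAA|>c_0|A|^{1+\delta/324},\]
where $c_0>0$ is absolute.
\end{cor}
\begin{proof}
For $X,Y,Z\subset G$, we have Ruzsa's inequality
\begin{equation}\label{eq:ruzsa}
|X|\,|YZ|\leq|YX^{-1}|\,|XZ|.
\end{equation}
Indeed, once a factorization $w=y_wz_w$ is fixed for each $w\in YZ$, the map
$(x,w)\mapsto(y_wx^{-1},xz_w)$ is injective.

Let $\tau=|AAA|/|A|$. Taking $(X,Y,Z)$ to be $(A^{-1},AA,A^{-1})$, then
$(A,A^{-1},AA)$, then $(A,AA^{-1},A)$, and noting that inversion preserves
size, we get
\[|AAA^{-1}|\leq\tau^2|A|,\qquad|A^{-1}AA|\leq\tau^2|A|,\qquad
|AA^{-1}A|\leq\tau^3|A|.\]
Together with $AAA$, these are all the products $A^{\pm1}A^{\pm1}A^{\pm1}$, up
to inversion. Shorter products are no larger, so $|A_3|\leq15\tau^3|A|$. Next,
(\ref{eq:ruzsa}) with $(X,Y,Z)=(A_1,A_{j-1},A_2)$ gives
$|A_1||A_{j+1}|\leq|A_j||A_3|$. Hence
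\[|A_8|/|A_1|\leq(|A_3|/|A_1|)^6\leq(15\tau^3)^6.\]

On the other hand, $\delta<3$, $|A|\leq|A_1|\leq3|A|$ and $|G|\geq q^3/2$, so
both $|A_1|$ and $|G|/|A_1|$ are at least $\frac16|A|^{\delta/3}$. The key
proposition, applied to $A_1$, yields
$(15\tau^3)^6\geq\frac14\bigl(\frac16|A|^{\delta/3}\bigr)^{1/6}$, and the
statement follows.
\end{proof}

\subsection{Large sets}
To reach $G$ in a bounded number of steps, we pass through the triangular
subgroups, as in \cite[\S5]{He}. The next lemma is close to the results on large
subsets of the affine group in \cite{RS}, and its averaging step is familiar
from sum-product arguments such as those of \cite{GK}.

\begin{lem}\label{lem:large}
If $A\subset G$ and $|A|>2q(q+1)$, then $A_{64}=G$.
\end{lem}
\begin{proof}
Let $H$ be the upper-triangular subgroup of $G$, and $U$ the subgroup of $H$
with ones on the diagonal. Since $H$ has index $q+1$, one of its left cosets
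contains more than $2q$ elements of $A$; so $|A_2\cap H|>2q$. Let
$\left(\begin{smallmatrix}s&b\\0&s^{-1}\end{smallmatrix}\right)\in H$ act on
$\F_q$ by $\xi\mapsto s^2\xi+sb$. The kernel of this action is $\{\pm I\}$, so
we can choose a set $Y\subset A_2\cap H$ of $q+1$ elements inducing distinct
affine maps.

Two distinct affine maps agree at no more than one point. Hence at most
$2q(q+1)$ triples $(y,y',\xi)\in Y\times Y\times\F_q$ satisfy $y\xi=y'\xi$. Fix
a $\xi$ occurring in at most $2(q+1)$ of them. By Cauchy--Schwarz,
\[|Y\xi|\geq\frac{(q+1)^2}{2(q+1)}>\frac q2.\]
As $|Y|>q$, there are distinct $y_1,y_2\in Y$ with $y_1\xi=y_2\xi$. Then
$h=y_1^{-1}y_2\in A_4$ has $\xi$ as its only fixed point, and $yhy^{-1}$ has
$y\xi$ as its only fixed point. Thus $Z=\{yhy^{-1}:y\in Y\}\subset A_8$ has more
than $q/2$ elements. All of them lie in the coset $Uh$, which has $q$ elements.
So $wZ$ meets $Z$ for every $w\in U$; that is,
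$U\subset ZZ^{-1}\subset A_{16}$. By symmetry, $A_{16}$ also contains the
transpose $U'$ of $U$.

The identity
\[\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}
=\begin{pmatrix}1+b\beta&b\\ \alpha+\beta+\alpha b\beta&1+\alpha b
\end{pmatrix}\]
shows that $U'UU'$ contains every element of $G$ with non-zero upper-right
entry. Any other element acquires such an entry when multiplied on the right by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Hence
$G=U'UU'U\subset A_{64}$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $\delta>0$. If $A$ generates $G$ and $|A|>q^\delta$, then $A_k=G$ for some
$k$ depending only on $\delta$.
\end{cor}
\begin{proof}
We may assume $\delta\leq1$. We may also assume $q^\delta\geq4^{14}$, since
otherwise $|G|$ is bounded in terms of $\delta$. Let $B_j=A_{8^j}$. As long as
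$|B_j|\leq2q(q+1)$, both $|B_j|$ and $|G|/|B_j|$ are at least $q^\delta/4$, and
the key proposition gives
\[|B_{j+1}|\geq4^{-7/6}q^{\delta/6}|B_j|\geq q^{\delta/12}|B_j|.\]
Since $|G|<q^3$, we must have $|B_j|>2q(q+1)$ for $j=\lceil36/\delta\rceil$.
Apply Lemma \ref{lem:large} to this $B_j$.
\end{proof}

\begin{thebibliography}{BGT}
\bibitem[BS]{BS} L. Babai and \'A. Seress, On the diameter of permutation
groups, \emph{European J. Combin.} \textbf{13} (1992), 231--243.

\bibitem[BGT]{BGT} E. Breuillard, B. Green and T. Tao, Approximate subgroups of
linear groups, \emph{Geom. Funct. Anal.} \textbf{21} (2011), 774--819. For
$\SL_2$, see also their announcement, arXiv:1001.4570.

\bibitem[Di]{Di} O. Dinai, Growth in $\SL_2$ over finite fields,
\emph{J. Group Theory} \textbf{14} (2011), 273--297.

\bibitem[GK]{GK} A. A. Glibichuk and S. V. Konyagin, Additive properties of
product sets in fields of prime order, in \emph{Additive Combinatorics}, CRM
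Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007, 279--286.

\bibitem[Go]{Go} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab.
Comput.} \textbf{17} (2008), 363--387.

\bibitem[He]{He} H. A. Helfgott, Growth and generation in
$\SL_2(\mathbb{Z}/p\mathbb{Z})$, \emph{Ann. of Math.} (2) \textbf{167} (2008),
601--623.

\bibitem[He2]{He2} H. A. Helfgott, Growth and expansion in algebraic groups over
finite fields, arXiv:1902.06308.

\bibitem[Ko]{Ko} E. Kowalski, Explicit growth and expansion for $\SL_2$,
arXiv:1201.1139.

\bibitem[LP]{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups,
\emph{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem[NP]{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom
groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} \textbf{13} (2011),
1063--1077.

\bibitem[PS]{PS} L. Pyber and E. Szab\'o, Growth in finite simple groups of Lie
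type, \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 95--146. See also their
announcement, arXiv:1001.4556.

\bibitem[RS]{RS} M. Rudnev and I. D. Shkredov, On growth rate in $\SL_2(\F_p)$,
the affine group and sum-product type implications, arXiv:1812.01671.

\bibitem[Sch]{Sch} J. T. Schwartz, Fast probabilistic algorithms for
verification of polynomial identities, \emph{J. ACM} \textbf{27} (1980),
701--717.

\bibitem[Va]{Va} P. P. Varj\'u, Expansion in $\SL_d(\mathcal{O}_K/I)$, $I$
square-free, \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 273--305.
\end{thebibliography}
\end{document}
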